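\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Mtil}{\widetilde{M}}

\title{Fake the Meets, Then Count:\\ Recognizing Lattices in $O(n^{11/5})$ Time\\ and Verifying Them in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two versions of the question whether an $n$-element structure is a lattice. In \emph{recognition}, the input is a partial order, or any directed graph generating it. In \emph{verification}, the input is a pair of $n\times n$ tables for $\wedge$ and $\vee$. For both problems, the best deterministic algorithms known so far were:
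\begin{itemize}
\item An $O(n^{5/2})$-time algorithm going back to Goral\v{c}\'ik, Goral\v{c}\'ikov\'a, Koubek, and R\"odl (FCT 1981).
\item An $n^{\omega+o(1)}$-time algorithm based on matrix multiplication, where currently $\omega\le 9/4$.
\end{itemize}
We improve on both. Recognition, including the construction of the meet and join tables, takes deterministic time $O(n^{11/5})$. Verification takes deterministic time $O(n^2)$, which is optimal. The same bounds hold for semilattices. The algorithms are elementary and use no fast matrix multiplication.
\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

A finite lattice can be described in two ways. It is a partial order in which every two elements have a greatest lower bound and a least upper bound. It is also an algebra $(S,\wedge,\vee)$ whose operations are idempotent, commutative, associative, and linked by the absorption laws. Each description gives a basic algorithmic task: \emph{recognize} whether a given order is a lattice and, if so, tabulate its operations, or \emph{verify} that two given tables form a lattice.

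For $|S|=n$, both tasks have obvious $O(n^3)$-time solutions, while the tables have only $\Theta(n^2)$ entries. An $O(n^{5/2})$ bound goes back to Goral\v{c}\'ik, Goral\v{c}\'ikov\'a, Koubek, and R\"odl~\cite{GGKR81}; see also \cite[Chapter~XI]{FJN95}. It spends $O(n)$ time on each edge of the Hasse diagram, and a lattice has $O(n^{3/2})$ such edges~\cite{KL71}. Freese~\cite{Fre} asked whether recognition can be done faster.

The only improvement we know of goes through fast matrix multiplication. Kowaluk and Lingas~\cite{KL07} find all unique lowest common ancestors in a directed acyclic graph (DAG) in time $O(n^{\omega}\log n)$, and this solves both tasks. With the recent bound $\omega\le 9/4$~\cite{Ope26}, the running time is $n^{9/4+o(1)}$. In general DAGs, finding lowest common ancestors is at least as hard as Boolean matrix multiplication~\cite{BFPSS05}. This leaves the following question:
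\begin{center}
Can lattices be recognized and verified without paying for a matrix product?
\end{center}

For verification, randomness suffices: Rajagopalan and Schulman~\cite{RS00} test associativity of any table in time $O(n^2\log(1/\delta))$ with error probability $\delta$. Deterministic $O(n^2)$ bounds have been proved for groups by Evra, Gadot, Klein, and Komargodski~\cite{EGKK24}, for fields by Dudek et al.~\cite{DFG26}, and for rings by Ding~\cite{Din26}. Ding's method is to \emph{fake} a table. He extends the products of additive generators to a full table by incremental computation, as if the axioms held, and certifies the outcome afterwards.

All three results rest on an underlying group, which has $O(\log n)$ generators. A lattice may need $n$ generators, as a chain does, and there are $2^{\Omega(n^{3/2})}$ lattices on $n$ elements~\cite{KL71}. No polylogarithmic set of entries can therefore determine the table. We show that the strategy of faking a table still works, once generators are replaced by a suitable sparse set of edges of the Hasse diagram.

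\begin{theorem}[Recognition; informal]\label{thm:intro-rec}
Given a directed graph on $n$ vertices, one can decide deterministically in time $O(n^{11/5})$ whether its reachability relation is a lattice order, and if so compute the meet and join tables.
\end{theorem}

The graph may be the order relation itself, its Hasse diagram, or anything in between. The certification step of this algorithm also settles the deterministic complexity of verification.

\begin{theorem}[Verification; informal]\label{thm:intro-ver}
Given $n\times n$ tables for two operations $\wedge$ and $\vee$, one can decide deterministically in time $O(n^2)$ whether they form a lattice.
\end{theorem}

Both theorems also hold for semilattices. Theorem~\ref{thm:intro-ver} is optimal. We do not know whether Theorem~\ref{thm:intro-rec} is, and recognition in time $O(n^2)$ remains open.

\paragraph{Related Work.}
Munro, Sandlund, and Sinnamon~\cite{MSS20} preprocess the Hasse diagram of a lattice in $O(n^2)$ time so that comparisons take $O(1)$ time and meets take $O(n^{3/4})$ time. Their tradeoff lowers the latter to $O(\sqrt n)$, which again gives $O(n^{5/2})$ for the whole table. In particular, their work already yields the order relation in quadratic time when the input is promised to be the Hasse diagram of a lattice. Our Theorem~\ref{thm:close} handles arbitrary graphs by a different method. For further results on lowest common ancestors in general DAGs, see \cite{MVX22,LCA26}.

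Several of our ingredients are borrowed. Running an algorithm outside its promise under a time budget comes from \cite{EGKK24,Din26}. The outer loop of Algorithm~\ref{alg:close} is the closure algorithm of Goral\v{c}\'ikov\'a and Koubek~\cite{GK79}. Computing meets from the meets of lower covers is the classical method~\cite{GGKR81,FJN95}. Testing a single meet by counting common lower bounds is the idea behind the test in \cite{KL07}. The facts in Lemma~\ref{lem:unique} are elementary, and similar facts are used to construct Hasse diagrams of closure systems (e.g., \cite{KP02}). The main new ingredient is Lemma~\ref{lem:weight}, together with the way we use it to choose edges.

\section{Technical Overview}\label{sec:overview}

\begin{center}
\textbf{TL;DR:} \emph{Every meet table can be grown from $O(n^{11/5})$ seed writes\\ along $O(n^{6/5})$ Hasse edges, and then certified by comparing two integers.}
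\end{center}

We discuss meets only, since joins are symmetric. Write $\dn a$ and $\up a$ for the sets of elements below and above $a$, each including $a$. The algorithm combines two ideas.

\paragraph{Idea 1 (for certification): Fake the Order, Then Count.}
Suppose we have a partial order and a table $M$ in which every entry $M(a,b)$ lies below $a$ and $b$. Then $|\dn M(a,b)|\le|\dn a\cap\dn b|$, with equality exactly when $M(a,b)$ is the meet. Computing all the right-hand sides is a matrix product. But the inequalities all point the same way, so it is enough to compare their sums. The right-hand sides add up to $\sum_z|\up z|^2$, which is easy to compute.

This argument needs a transitive relation, and testing transitivity looks like another matrix product. We never test it. We build the transitive closure of the input relation, which is transitive by construction, and run the count there.

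\paragraph{Idea 2 (for construction): Fake the Table from Seeds and Shortcuts.}
There are two simple ways to fill in a meet table. One can \emph{propagate}: unless $a$ is below $b$, the meet $a\wedge b$ equals $g\wedge b$ for some lower cover $g$ of $a$. This is fast on chains, but takes $\Theta(n^{5/2})$ time on the lattice of a projective plane. Or one can \emph{seed}: every element $z$, from the bottom up, writes itself into all entries of $\up z\times\up z$. This is fast on projective planes, but takes $\Theta(n^3)$ time on chains.

We mix the two. Each element $a$ propagates from only some of its lower covers, called its \emph{shortcuts}. An element below $a$ but below none of these shortcuts is \emph{exposed} at $a$. An element $z$ seeds the entry $(a,b)$ only if it is exposed at both $a$ and $b$.

\paragraph{Why Few Shortcuts Suffice.}
The following rough calculation explains the exponent; Section~\ref{sec:fake} contains the proof. Let each $a$ choose about $\lambda$ shortcuts greedily, so that none of its lower covers is above more than a $1/\lambda$ fraction of the elements still exposed at $a$. There are two cases.
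\begin{itemize}
\item If $a$ has far fewer than $\lambda^2$ lower covers, then most pairs of exposed elements lie under no common lower cover. Such a pair has join $a$, so it cannot be used by any other element. Counting pairs shows that an average $z$ is exposed at $O(\sqrt n)$ elements of this kind.
\item Otherwise, for a typical exposed $z$, there are $\Omega(\lambda^2)$ lower covers $g$ of $a$ that are not above $z$. Each of them satisfies $g\vee z=a$. There are only $n$ candidates for $g$, so an average $z$ is exposed at $O(n/\lambda^2)$ elements of this kind.
\end{itemize}
Thus propagation costs about $n^2\lambda$, and seeding costs about $n\,(n/\lambda^2)^2$. These balance at $\lambda=n^{1/5}$. The true seeding cost is a sum of squares, which averages do not control, so the actual algorithm runs in phases and weights each element by how often it is still exposed.

\paragraph{Incremental Computation by Differences.}
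Both building the closure and choosing the shortcuts seem to require reading $\dn g$ for every lower cover $g$ of every $a$. That can cost $\Theta(n^{5/2})$. We read the differences $\dn a\setminus\dn g$ instead. In a lattice their sizes add up to at most $n^2$, and each can be listed in constant amortized time per element. This plays the role that the odometer plays in \cite{Din26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and conventions.}
Running times refer to a word-RAM with $\Theta(\log n)$-bit words. The ground set is $[n]=\{1,\dots,n\}$. Graphs are given by adjacency matrices, and loops are ignored. We write $z\preceq a$ if there is a path, possibly empty, from $z$ to $a$. This is a partial order exactly when the graph is acyclic. The symbols $\le$ and $\max$ always refer to integers.

In a partial order, let $\dn a=\{z: z\preceq a\}$ and $\up z=\{a: z\preceq a\}$. We call $g$ a \emph{lower cover} of $a$, written $g\lessdot a$, if $g\prec a$ and no element lies strictly between them. Every $z\prec a$ satisfies $z\preceq g$ for some $g\lessdot a$. We put
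\[
\Delta(x,y):=\dn x\setminus\dn y .
\]

\begin{definition}[Semilattice and lattice orders]
A finite partial order is a \emph{semilattice} if all elements $a,b$ have a greatest lower bound $a\wedge b$, their \emph{meet}. It is a \emph{lattice} if both it and its reverse are semilattices. Meets in the reverse order are called \emph{joins}.
\end{definition}

\begin{definition}[Semilattice and lattice tables]
A table $M:[n]\times[n]\to[n]$ is a \emph{semilattice table} if it is idempotent, commutative, and associative. Two semilattice tables $M,J$ \emph{form a lattice} if they satisfy the absorption laws $M(a,J(a,b))=J(a,M(a,b))=a$.
\end{definition}

We use the standard equivalence between the two notions (see, e.g., \cite{DP02}): $M$ is a semilattice table if and only if it is the meet table of a semilattice order, and that order is then given by $z\preceq a\iff M(z,a)=z$.

All our time bounds come from three uniqueness properties.

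\begin{lemma}[Uniqueness]\label{lem:unique}
The following hold in every semilattice with $n$ elements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $z,z'$, there is at most one $a$ such that $z,z'\in\dn a$ and no $g\lessdot a$ has $z,z'\in\dn g$.
\item For all $g,z$, there is at most one $a$ such that $g\lessdot a$ and $z\in\Delta(a,g)$. In particular,
\[
\sum_a\sum_{g\lessdot a}|\Delta(a,g)|\le n^2 .
\]
\item If $x\not\preceq y$, then at most one lower cover of $x$ lies in $\dn y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $a$ and $a'$ both qualify, and let $c=a\wedge a'$. Then $z,z'\in\dn c$. If $c\prec a$, then some lower cover of $a$ is above $c$, and hence above $z$ and $z'$, a contradiction. So $c=a$, and likewise $c=a'$.

(ii) The only lower cover of $a$ that is above $g$ is $g$ itself, and $z\notin\dn g$. Hence $a$ qualifies in (i) for the pair $g,z$. The bound on the sum follows because there are $n^2$ pairs $(g,z)$.

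(iii) If $u\lessdot x$ and $u\preceq y$, then $u\preceq x\wedge y\prec x$, which forces $u=x\wedge y$.
\end{proof}

\paragraph{Cover trees.}
A \emph{cover tree} of $x$ is a tree on the vertex set $\dn x$, rooted at $x$, in which every child is a lower cover of its parent. We store it with parent pointers and lists of children.

\begin{lemma}[Listing differences]\label{lem:diff}
In any finite partial order, given a cover tree of $x$ and a constant-time membership test for $\dn y$, one can list $\Delta(x,y)$. If the order is a semilattice, this takes time $O(1+|\Delta(x,y)|)$.
\end{lemma}

\begin{proof}
Search the tree from the root. At a vertex in $\dn y$, turn back. At any other vertex, report it and visit its children. Only elements of $\Delta(x,y)$ are reported. If $z\notin\dn y$, then no ancestor of $z$ lies in $\dn y$, so $z$ is reached and reported.

Apart from possibly the root, every visited vertex that is not reported is a child, lying in $\dn y$, of a reported vertex. In a semilattice, each reported vertex has at most one such child by Lemma~\ref{lem:unique}(iii).
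\end{proof}

\section{Verifying Lattices in Linear Time}\label{sec:verify}

This section proves Theorem~\ref{thm:intro-ver}. We begin with Algorithm~\ref{alg:close}, which builds the order generated by a graph. Its output is correct for every DAG, and the semilattice property is needed only to make it fast. Each set $D_a$ is stored as a bit array together with its size.

\begin{algorithm}[ht]
\caption{\textsc{Close}$(G)$}\label{alg:close}
\begin{algorithmic}[1]
\State \textbf{reject} if $G$ has a cycle; otherwise renumber the vertices in topological order
\State from here on, \textbf{reject} once $c_1n^2$ steps have been used \Comment{$c_1$ is a large constant}
\For{$a=1,\dots,n$}
  \State $D_a\gets\{a\}$ and $C(a)\gets\emptyset$
  \For{each in-neighbor $g$ of $a$, in nonincreasing order of $|D_g|$}
    \If{$g\notin D_a$}
      \If{$C(a)=\emptyset$}
        \State $h\gets g$ and $N\gets D_g$
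      \Else
        \State $N\gets\Delta(g,h)$, listed from $T_g$ and $D_h$ by Lemma~\ref{lem:diff}
      \EndIf
      \State add $g$ to $C(a)$
      \For{$z\in N\setminus D_a$}
        \State add $z$ to $D_a$; its parent in $T_a$ is $a$ if $z=g$, and its parent in $T_g$ otherwise
      \EndFor
    \EndIf
  \EndFor
  \State build the lists of children of $T_a$
\EndFor
\State \textbf{output} $D_a$, $C(a)$, and $T_a$ for all $a$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Building the order]\label{thm:close}
Algorithm~\ref{alg:close} runs in time $O(n^2)$, and it does not reject if $\preceq$ is a semilattice order. Whenever it does not reject, $\preceq$ is a partial order and, for every $a$, we have $D_a=\dn a$, the set $C(a)$ consists of the lower covers of $a$, and $T_a$ is a cover tree of $a$.
\end{theorem}

\begin{proof}
Let $G$ be any DAG. We prove the claims about the output by induction on $a$. The loop over in-neighbors maintains the invariant
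\[
D_a=\{a\}\cup\bigcup_{g\in C(a)}\dn g .
\]
Indeed, the first element $h$ of $C(a)$ contributes all of $\dn h$, and after that, adding $\Delta(g,h)$ has the same effect as adding $\dn g$.

A lower cover of $a$ is an in-neighbor of $a$ and lies below no other in-neighbor. By the invariant, it is added to $C(a)$. Any other in-neighbor $g$ lies strictly below some lower cover $g'$. Then $|\dn g'|>|\dn g|$, so $g'$ is handled first and $g$ is skipped. Hence $C(a)$ ends as the set of lower covers, and $D_a$ ends as $\dn a$.

Every $z\prec a$ receives a parent that covers $z$ and lies in $\dn a$. Following parents moves strictly upward in $\dn a$, so it ends at $a$. Thus $T_a$ is a cover tree.

Now let $\preceq$ be a semilattice order; we show that the budget suffices. For each $a$, we spend $O(n)$ time on initialization, on bucket sorting and scanning the in-neighbors, on the first cover $h$, and on the lists of children. Each further cover $g$ costs $O(1+|\Delta(g,h)|)$ by Lemma~\ref{lem:diff}. Since $|\dn g|\le|\dn h|$ and $\dn h\subseteq\dn a\setminus\{a\}$,
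\[
1+|\Delta(g,h)|\;\le\;1+|\Delta(h,g)|\;\le\;|\Delta(a,g)| .
\]
By Lemma~\ref{lem:unique}(ii), these costs add up to $O(n^2)$. So the algorithm does not reject if $c_1$ is large enough. On all other inputs, the budget enforces the time bound.
\end{proof}

From now on we use the numbering produced by \textsc{Close}, so that $z\preceq a$ implies $z\le a$. Tables can be translated to and from this numbering in $O(n^2)$ time.

\begin{lemma}[Counting test]\label{lem:count}
Let $\preceq$ be a partial order on $[n]$, and let $M$ be an $n\times n$ table. Then $\preceq$ is a semilattice with meet table $M$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M(a,b)\in\dn a\cap\dn b$ for all $a,b$, and
\item $\sum_{a,b}|\dn M(a,b)|=\sum_z|\up z|^2$.
\end{enumerate}
Given the sets $\dn a$ as bit arrays, both conditions can be checked in time $O(n^2)$.
\end{lemma}

\begin{proof}
Condition (a) is clearly necessary, so assume it holds. By transitivity, $\dn M(a,b)\subseteq\dn a\cap\dn b$. Equality holds exactly when $M(a,b)$ is the greatest lower bound of $a$ and $b$. Counting triples $(z,a,b)$ with $z\preceq a$ and $z\preceq b$ in two ways gives
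\[
\sum_{a,b}|\dn a\cap\dn b|=\sum_z|\up z|^2 .
\]
So (b) holds if and only if all $n^2$ inclusions are equalities. Once the sizes $|\dn z|$ and $|\up z|$ are tabulated, each pair $(a,b)$ takes constant time.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{VerifySemilattice}$(M)$}\label{alg:verify}
\begin{algorithmic}[1]
\State let $G$ have an edge $z\to a$ whenever $z\ne a$ and $M(z,a)=z$
\State call \textsc{Close}$(G)$, and \textbf{reject} if it does
\State \textbf{accept} if $M$ passes the test of Lemma~\ref{lem:count}, and \textbf{reject} otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Lattice verification]\label{thm:verify}
Algorithm~\ref{alg:verify} decides in deterministic time $O(n^2)$ whether $M$ is a semilattice table. Whether two tables form a lattice can be decided within the same bound. Both problems require deterministic time $\Omega(n^2)$.
\end{theorem}

\begin{proof}
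For completeness, let $M$ be a semilattice table. Then the edges of $G$ are the strict comparabilities of a semilattice order with meet table $M$, and $\preceq$ is that order. By Theorem~\ref{thm:close} and Lemma~\ref{lem:count}, the algorithm accepts.

For soundness, assume acceptance. Then \textsc{Close} has produced a partial order, and $M$ is its meet table by Lemma~\ref{lem:count}. So $M$ is a semilattice table.

Each step takes $O(n^2)$ time. For lattices, run the algorithm on both tables and check the absorption laws on all $n^2$ pairs.

For the lower bound, take the tables of a chain with $n\ge2$. Changing any single entry destroys idempotence or commutativity, so a correct algorithm must read every entry.
\end{proof}

\section{Faking the Meet Table in $O(n^{11/5})$ Time}\label{sec:fake}

Throughout this section we are promised that $\preceq$ is a semilattice order, and we are given the output of \textsc{Close}. Section~\ref{sec:recognize} removes the promise.

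\begin{definition}[Shortcuts]
A \emph{shortcut system} $P$ assigns to each $a$ a set $P(a)$ of lower covers of $a$. It determines the sets
\[
U(a):=\dn a\setminus\bigcup_{g\in P(a)}\dn g,
\qquad
X(z):=\{a: z\in U(a)\}.
\]
The elements of $U(a)$ are \emph{exposed} at $a$. The \emph{size} of $P$ is $|P|:=\sum_a|P(a)|$, and its \emph{load} is $\Phi(P):=\sum_z|X(z)|^2$.
\end{definition}

Any shortcut system yields the meet table, at a cost given by its size and its load.

\begin{algorithm}[ht]
\caption{\textsc{FakeMeets}$(P)$}\label{alg:fake}
\begin{algorithmic}[1]
\State compute the lists $X(z)$, and set $\Mtil(a,b)\gets0$ for all $a,b$
\For{$z=1,\dots,n$} \Comment{seed}
  \State $\Mtil(a,b)\gets z$ for all $a,b\in X(z)$
\EndFor
\For{$(a,b)\in[n]\times[n]$ in lexicographic order} \Comment{propagate}
  \State $\Mtil(a,b)\gets\max\bigl(\{\Mtil(a,b)\}\cup\{\Mtil(g,b):g\in P(a)\}\cup\{\Mtil(a,g):g\in P(b)\}\bigr)$
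\EndFor
\State \textbf{output} $\Mtil$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Seeding and propagating]\label{lem:fake}
Algorithm~\ref{alg:fake} outputs the meet table in time $O(n^2+n|P|+\Phi(P))$.
\end{lemma}

\begin{proof}
We use induction along the lexicographic order. Fix $(a,b)$ and let $y=a\wedge b$. The entries $(g,b)$ and $(a,g)$ in the maximum come earlier, so they already hold $g\wedge b$ and $a\wedge g$. These values lie in $\dn a\cap\dn b=\dn y$, and so does every seed written to $(a,b)$. Hence all these numbers are at most $y$, and it suffices to show that $y$ occurs in the maximum.

If $y$ is exposed at both $a$ and $b$, then $y$ is written to $(a,b)$ during seeding, and no larger seed overwrites it. If $y$ is not exposed at $a$, then $y\preceq g$ for some $g\in P(a)$. In that case $y\preceq g\wedge b\preceq a\wedge b$, so $\Mtil(g,b)=y$. The case where $y$ is not exposed at $b$ is symmetric.

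Computing the lists and propagating take $O(n^2+n|P|)$ time, and seeding makes exactly $\Phi(P)$ writes.
\end{proof}

\paragraph{Without a useful shortcut, little is exposed.}
We now need a system with small size and small load. The next lemma is the weighted form of the two cases in Section~\ref{sec:overview}. For a weight function $w$ and a set $A$, write $w(A)=\sum_{z\in A}w(z)$.

\begin{lemma}[Exposed weight]\label{lem:weight}
Let $w$ be a nonnegative weight function of total weight $W$ on a semilattice with $n$ elements, and let $\theta>0$. Suppose that sets $U(a)\subseteq\dn a$ satisfy $w(U(a)\cap\dn g)\le\theta$ whenever $g\lessdot a$. Then
\[
\sum_a w(U(a))\;\le\;\sqrt{2n}\,W+2n\,(\theta^2W)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $s_a=w(U(a))$, and let $d_a$ be the number of lower covers of $a$. Call $a$ \emph{narrow} if $2d_a\theta^2\le s_a^2$, and \emph{wide} otherwise.

\emph{Narrow elements.} Give each ordered pair $(z,z')$ the weight $w(z)w(z')$, so that all pairs together weigh $W^2$. Let $a$ be narrow. The pairs in $U(a)\times U(a)$ weigh $s_a^2$. Those lying under a common lower cover of $a$ weigh at most $d_a\theta^2\le s_a^2/2$. Charge the remaining pairs, of weight at least $s_a^2/2$, to $a$. By Lemma~\ref{lem:unique}(i), no pair is charged twice. Hence $\sum_{a\text{ narrow}}s_a^2\le2W^2$, and the Cauchy--Schwarz inequality gives
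\[
\sum_{a\text{ narrow}}s_a\le\sqrt{2n}\,W .
\]

\emph{Wide elements.} Let $a$ be wide. If $s_a\le2\theta$, then $s_a^3\le4\theta^2W$, because $s_a\le W$. If $s_a>2\theta$, then every $g\lessdot a$ satisfies
\[
w(\Delta(a,g))\ge w(U(a)\setminus\dn g)\ge s_a-\theta\ge s_a/2 ,
\]
and therefore
\[
s_a^3\le 2\theta^2d_as_a\le4\theta^2\sum_{g\lessdot a}w(\Delta(a,g)).
\]
By Lemma~\ref{lem:unique}(ii), each pair $(g,z)$ contributes $w(z)$ at most once to $\sum_a\sum_{g\lessdot a}w(\Delta(a,g))$. This double sum is thus at most $nW$. Adding the two cases gives $\sum_{a\text{ wide}}s_a^3\le8n\theta^2W$. By H\"older's inequality,
\[
\sum_{a\text{ wide}}s_a\le n^{2/3}\,(8n\theta^2W)^{1/3}=2n\,(\theta^2W)^{1/3}. \qedhere
\]
\end{proof}

\paragraph{Choosing the shortcuts.}
We call each iteration of the outer loop of Algorithm~\ref{alg:shortcuts} a \emph{phase}. A phase fixes the weights $w(z)=|X(z)|$ and then takes every shortcut that removes more than $\theta$ exposed weight.

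\begin{algorithm}[ht]
\caption{\textsc{ChooseShortcuts}}\label{alg:shortcuts}
\begin{algorithmic}[1]
\State list $\Delta(a,g)$ for all $a$ and all $g\in C(a)$, using Lemma~\ref{lem:diff}
\State $P(a)\gets\emptyset$ and $U(a)\gets\dn a$ for all $a$
\While{$\Phi(P)>32\,n^{11/5}$}
  \State $w(z)\gets|X(z)|$ for all $z$, and $\theta\gets\Phi(P)^{5/4}/(23\,n^{7/4})$ \Comment{fixed during the phase}
  \For{$a=1,\dots,n$}
    \State $s\gets w(U(a))$
    \For{$g\in C(a)$}
      \State $s'\gets w(U(a)\cap\Delta(a,g))$ \Comment{$s-s'=w(U(a)\cap\dn g)$}
      \If{$s-s'>\theta$}
        \State add $g$ to $P(a)$; set $U(a)\gets U(a)\setminus\dn g$ and $s\gets s'$
      \EndIf
    \EndFor
  \EndFor
\EndWhile
\State \textbf{output} $P$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Sparse shortcuts]\label{thm:shortcuts}
On a semilattice with $n$ elements, Algorithm~\ref{alg:shortcuts} runs in time $O(n^{11/5})$ and outputs a shortcut system with $|P|=O(n^{6/5})$ and $\Phi(P)\le32\,n^{11/5}$.
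\end{theorem}

\begin{proof}
Consider a phase that starts with load $\Phi>32\,n^{11/5}$, and let $W=\sum_zw(z)$. At its start,
\begin{equation}\label{eq:start}
\sum_aw(U(a))=\sum_zw(z)\,|X(z)|=\sum_zw(z)^2=\Phi .
\end{equation}
In particular, $W\le\sqrt{n\Phi}$ by the Cauchy--Schwarz inequality.

\emph{The phase halves the load.} Let $U'$, $X'$, and $\Phi'$ denote the values at the end of the phase. Just after a cover $g\lessdot a$ is examined, we have $w(U(a)\cap\dn g)\le\theta$, whether or not $g$ was taken. The sets $U(a)$ only shrink, so Lemma~\ref{lem:weight} applies to $U'$. Since $|X'(z)|\le w(z)$,
\[
\Phi'\le\sum_zw(z)\,|X'(z)|=\sum_aw(U'(a))
\le n\sqrt{2\Phi}+2n\bigl(\theta^2\sqrt{n\Phi}\bigr)^{1/3}.
\]
The first term is at most $\Phi/4$, because $\Phi\ge32n^2$. For the second term, the choice of $\theta$ gives
\[
\theta^2\sqrt{n\Phi}=\frac{\Phi^3}{529\,n^3}\le\Bigl(\frac{\Phi}{8n}\Bigr)^3,
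\]
so this term is also at most $\Phi/4$. Hence $\Phi'\le\Phi/2$. The initial load is at most $n^3$, so the loop ends after $O(\log n)$ phases, with load at most $32\,n^{11/5}$.

\emph{Few shortcuts are added.} Each new shortcut lowers $\sum_aw(U(a))$ by more than $\theta$. By \eqref{eq:start}, the phase therefore adds at most
\[
\Phi/\theta=23\,n^{7/4}\,\Phi^{-1/4}
\]
shortcuts. Number the phases backwards as $j=0,1,\dots$, with $j=0$ for the last one. By the halving property, phase $j$ starts with load greater than $2^jn^{11/5}$. Consequently,
\[
|P|\le\sum_{j\ge0}23\,n^{7/4}\,\bigl(2^jn^{11/5}\bigr)^{-1/4}
=23\,n^{6/5}\sum_{j\ge0}2^{-j/4}=O(n^{6/5}).
\]

\emph{Running time.} By Lemmas~\ref{lem:diff} and~\ref{lem:unique}(ii), the lists $\Delta(a,g)$ are built in $O(n^2)$ time; note that each is nonempty, as it contains $a$. We store each $U(a)$ as a bit array. Computing the load, the weights, and the initial values of $s$ takes $O(n^2)$ time per phase. Each $s'$ is obtained by scanning $\Delta(a,g)$, which also takes $O(n^2)$ time per phase in total. Each new shortcut costs $O(n)$. The overall time is $O(n^2\log n+n|P|)=O(n^{11/5})$.

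No real arithmetic is needed. The two tests are equivalent to $\Phi^5>32^5n^{11}$ and $(23(s-s'))^4n^7>\Phi^5$, which involve only integers of $O(\log n)$ bits.
\end{proof}

\section{Recognizing Lattices in $O(n^{11/5})$ Time}\label{sec:recognize}

To prove Theorem~\ref{thm:intro-rec}, we run the algorithms of Section~\ref{sec:fake} without knowing that their promise holds. On other inputs they may run too long or produce a wrong table. A time budget catches the first failure, and the counting test catches the second.

\begin{algorithm}[ht]
\caption{\textsc{RecognizeSemilattice}$(G)$}\label{alg:recognize}
\begin{algorithmic}[1]
\State call \textsc{Close}$(G)$, and \textbf{reject} if it does
\State $P\gets\textsc{ChooseShortcuts}$ and $\Mtil\gets\textsc{FakeMeets}(P)$; \textbf{reject} once these use $c_2n^{11/5}$ steps
\State \textbf{reject} unless $\Mtil$ passes the test of Lemma~\ref{lem:count} \Comment{an entry $0$ fails (a)}
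\State \textbf{accept} and output $\Mtil$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Lattice recognition]\label{thm:recognize}
For a large enough constant $c_2$, Algorithm~\ref{alg:recognize} accepts exactly when the reachability relation of $G$ is a semilattice order, and it then outputs the meet table. It is deterministic and takes time $O(n^{11/5})$. Lattice orders can be recognized, and both of their tables computed, within the same bound.
\end{theorem}

\begin{proof}
For completeness, let $\preceq$ be a semilattice order. By Theorem~\ref{thm:close}, the first step succeeds and supplies the order, the lower covers, and the cover trees. By Theorem~\ref{thm:shortcuts} and Lemma~\ref{lem:fake}, the second step computes the meet table in time
\[
O(n^{11/5})+O\bigl(n^2+n\cdot n^{6/5}+n^{11/5}\bigr)=O(n^{11/5}),
\]
which is within the budget if $c_2$ is large enough. The table then passes the counting test.

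For soundness, assume acceptance. By Theorem~\ref{thm:close}, $\preceq$ is a partial order and the sets $\dn a$ were computed correctly. Lemma~\ref{lem:count} makes no assumption about how the table was produced, so $\preceq$ is a semilattice with meet table $\Mtil$.

The first and third steps take $O(n^2)$ time on every input, and the budget bounds the second. For lattices, run the algorithm on $G$ and on $G$ with all edges reversed, and accept if both runs accept. The second run outputs the join table.
\end{proof}

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system.

\begin{thebibliography}{GGKR81}

\bibitem[BFP{\etalchar{+}}05]{BFPSS05}
M.~A. Bender, M.~Farach-Colton, G.~Pemmasani, S.~Skiena, and P.~Sumazin.
Lowest common ancestors in trees and directed acyclic graphs.
\emph{Journal of Algorithms}, 57(2):75--94, 2005.

\bibitem[DFG{\etalchar{+}}26]{DFG26}
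B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, and M.~Red\v{z}i\'c.
Classifying identities: Subcubic distributivity checking and hardness from arithmetic progression detection.
In \emph{STOC}, 2026. arXiv:2603.28843.

\bibitem[Din26]{Din26}
Y.~Ding.
Fake it until you make it: Linear-time verification of rings and fields.
arXiv:2608.07272, 2026.

\bibitem[DP02]{DP02}
B.~A. Davey and H.~A. Priestley.
\emph{Introduction to Lattices and Order}.
Cambridge University Press, second edition, 2002.

\bibitem[EGKK24]{EGKK24}
S.~Evra, S.~Gadot, O.~Klein, and I.~Komargodski.
Verifying groups in linear time.
In \emph{FOCS}, 2024.

\bibitem[FJN95]{FJN95}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\emph{Free Lattices}.
Mathematical Surveys and Monographs 42, American Mathematical Society, 1995.

\bibitem[Fre]{Fre}
R.~Freese.
Algorithms in finite, finitely presented and free lattices.
Manuscript.

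\bibitem[GGKR81]{GGKR81}
P.~Goral\v{c}\'ik, A.~Goral\v{c}\'ikov\'a, V.~Koubek, and V.~R\"odl.
Fast recognition of rings and lattices.
In \emph{FCT}, 1981.

\bibitem[GK79]{GK79}
A.~Goral\v{c}\'ikov\'a and V.~Koubek.
A reduct-and-closure algorithm for graphs.
In \emph{MFCS}, 1979.

\bibitem[KL71]{KL71}
W.~Klotz and L.~Lucht.
Endliche Verb\"ande.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 247, 1971.

\bibitem[KL07]{KL07}
M.~Kowaluk and A.~Lingas.
Unique lowest common ancestors in dags are almost as easy as matrix multiplication.
In \emph{ESA}, 2007.

\bibitem[KP02]{KP02}
V.~Kaibel and M.~E. Pfetsch.
Computing the face lattice of a polytope from its vertex-facet incidences.
\emph{Computational Geometry}, 23(3), 2002.

\bibitem[LCA26]{LCA26}
All-pairs LCA in DAGs in matrix multiplication time.
arXiv:2612.38961, 2026.

\bibitem[MSS20]{MSS20}
J.~I. Munro, B.~Sandlund, and C.~Sinnamon.
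Space-efficient data structures for lattices.
In \emph{SWAT}, 2020. arXiv:1902.05166.

\bibitem[MVX22]{MVX22}
S.~Mathialagan, V.~Vassilevska Williams, and Y.~Xu.
Listing, verifying and counting lowest common ancestors in DAGs: Algorithms and fine-grained lower bounds.
arXiv:2204.10932, 2022.

\bibitem[Ope26]{Ope26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem[RS00]{RS00}
S.~Rajagopalan and L.~J. Schulman.
Verification of identities.
\emph{SIAM Journal on Computing}, 29(4):1155--1163, 2000.

\end{thebibliography}

\end{document}
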